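\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Radial Instability of Dark Energy Stars with Phantom Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phantom field is a standard model of dark energy, and a fluid ball that sources it is called a dark energy star (DES). Yazadjiev generated exact DES solutions from ordinary stars and expected them to be stable whenever the seed star is. Sakti and Sulaksono tested the solution generated from the constant density star against local stability criteria at several values of the compactness. We treat the dynamical problem, perturbing the fluid, the metric and the phantom field together. We prove that every regular DES with causal sound speed and nonzero surface density has infinitely many exponentially growing radial modes, unless one thermodynamic coefficient vanishes at the surface. For the usual couplings this coefficient is a nonzero multiple of the dark charge density. The result holds for every compactness and for arbitrarily small dark charge, so the expected stability fails. We give the asymptotic growth rates in closed form and show that, at small compactness, the fundamental mode of the exact solution grows too. We also find the exact compactness above which the strong energy condition is violated inside that solution.
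\end{abstract}

\maketitle

\section{Introduction}

Supernova observations show that the cosmic expansion is accelerating \cite{SN}. One candidate for the dark energy behind this acceleration is the phantom field, a scalar field with negative kinetic energy \cite{Caldwell}. If matter sources such a field, stars carry a dark charge, and one has to ask whether they can remain in equilibrium.

Yazadjiev \cite{Yaz} showed that each static fluid star of general relativity generates a family of such dark energy stars (DES). He left their stability open, with the expectation that a non-extremal DES is classically stable when its seed is. Yazadjiev and Doneva \cite{YD} argued from a turning point that stars with the same field equations are stable up to the maximum mass. They computed oscillation frequencies with the metric and the phantom field frozen.

Sakti and Sulaksono \cite{SS} studied the DES generated from the constant density star (CDS). From profiles at four values of the compactness they examined the strong energy condition (SEC), causality, convection and cracking, and concluded that this star is not physically stable. These criteria are local tests on the equilibrium. They do not produce a growing solution of the field equations, and they say nothing about other seeds.

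Dynamical results are available for related systems. Wormholes supported by a phantom field are unstable, both in vacuum \cite{GGS} and inside a neutron star \cite{DFKK}, but a DES has a regular center and need not have a throat. Stars made of a Chaplygin fluid have radially stable branches \cite{Chap}. Neutron stars that confine a massive complex phantom field, not sourced by the fluid, have recently been evolved numerically, and several remain stable \cite{Bernal}. We are not aware of an analysis of the coupled perturbations of a DES.

In this paper we carry out that analysis for radial modes and prove instability. A pulsating DES emits phantom waves, which remove negative energy, so the pulsation grows. The general idea is not new. Runaway exchange between positive and negative energy modes is discussed in Ref.~\cite{CHT}, and the same mechanism with the signs interchanged drives the Chandrasekhar--Friedman--Schutz instability \cite{CFS}. For an ordinary scalar field, radial pulsations radiate and are damped \cite{ST}. What has to be shown is that the modes of a DES do radiate, and that growing solutions exist when neither gravity nor the charge is weak. We show this using the inverse frequency as the small parameter. We set $G$ and the speed of light equal to one.

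Section~\ref{sec:sol} recalls the equilibrium. Section~\ref{sec:mat} treats the energy conditions and the response of the matter. Section~\ref{sec:pert} sets up the radial problem, and Sec.~\ref{sec:modes} contains the two instability theorems. We conclude in Sec.~\ref{sec:conc}. The supporting derivations are in the appendices.

\section{Dark Energy Star Solution}
\label{sec:sol}

The field equations are \cite{Yaz}
\begin{align}
R_{\mu\nu}&=8\pi\left(T_{\mu\nu}-\tfrac12 g_{\mu\nu}T\right)-2\partial_\mu\varphi\,\partial_\nu\varphi,\nonumber\\
\nabla_\mu\nabla^\mu\varphi&=4\pi\rho_D. \label{field}
\end{align}
Here $T_{\mu\nu}$ describes a perfect fluid with energy density $\rho$ and pressure $p$, and $\rho_D$ is the dark charge density. The Bianchi identity gives $\nabla^\mu T_{\mu\nu}=\rho_D\partial_\nu\varphi$.

We write a static solution as
\begin{equation}
ds^2=-N^2dt^2+dx^2+b^2(d\theta^2+\sin^2\theta\,d\phi^2).
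\end{equation}
A prime denotes the derivative with respect to the proper distance $x$. With $a=N'/N$, $h=b'/b$ and $w=\rho+p$, the equilibrium equations are
\begin{subequations}\label{bg}
\begin{align}
a'+a^2+2ah&=4\pi(\rho+3p),\label{bga}\\
h'&=(a-h)h+\varphi'^2-4\pi w,\label{bgh}\\
2ah+h^2-b^{-2}&=8\pi p-\varphi'^2,\label{bgc}\\
\varphi''+(a+2h)\varphi'&=4\pi\rho_D,\label{bgf}\\
p'+wa&=\rho_D\varphi'.
\end{align}
\end{subequations}

We call a solution with surface $x=L$ a \emph{regular DES} if it has the following properties.
\begin{itemize}
\item[(i)] It is smooth on $[0,L]$, with $N>0$ and with $b>0$ for $x>0$. At the center $b$ is odd, $b'(0)=1$, and $N,\varphi,\rho,p,\rho_D$ are even.
\item[(ii)] $p(L)=0$, and $w>0$ on $[0,L]$. In particular, the surface density is nonzero.
\item[(iii)] It joins, without a surface layer, a smooth horizonless exterior with $\rho=p=\rho_D=0$, in which $N\to1$, $h=O(x^{-1})$ and $a,\varphi'=O(x^{-2})$.
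\end{itemize}

Our main example is the DES generated from the CDS \cite{Yaz,SS}. Let $M$, $D$ and $R$ be its mass, dark charge and coordinate radius, and put
\begin{gather}
m=\sqrt{M^2-D^2},\qquad c=M/m,\qquad C=m/R,\nonumber\\
y=\sqrt{1-2Cr^2/R^2},\qquad e^\lambda=\tfrac12(3y_R-y),
\end{gather}
where $y_R=\sqrt{1-2C}$. For $r\le R$,
\begin{gather}
N=e^{c\lambda},\quad b=re^{(1-c)\lambda},\quad dx=e^{(1-c)\lambda}\frac{dr}{y},\nonumber\\
\varphi=\frac{D}{m}\lambda,\qquad
p=\frac{3C}{4\pi R^2}e^{2(c-1)\lambda}\frac{y-y_R}{3y_R-y},\nonumber\\
\rho=\frac{3M}{4\pi R^3}e^{2(c-1)\lambda}+3(c-1)p,\nonumber\\
\rho_D=\frac DM(\rho+3p).\label{des}
\end{gather}
Outside, the same metric and field hold with $e^{2\lambda}=y^2=1-2m/r$. This is a regular DES for all $0<C<4/9$ and $|D|<M$. The construction of Ref.~\cite{Yaz} also gives a regular DES from any other smooth seed with $\rho>0$ and $p\ge0$ up to the surface, and the last relation in Eq.~(\ref{des}) still holds.

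\section{Energy Conditions and Causal Matter}
\label{sec:mat}

\subsection{Energy conditions}

The total density and pressures, read off from the Einstein tensor, are
\begin{equation}
\rho_{\rm tot}=\rho-\frac{\varphi'^2}{8\pi},\quad
p_r=p-\frac{\varphi'^2}{8\pi},\quad
p_t=p+\frac{\varphi'^2}{8\pi}.
\end{equation}
In Ref.~\cite{SS} the phantom term is assigned to the radial pressure alone, which accounts for the different conclusion there. We have $\rho_{\rm tot}+p_t=w>0$ and $\rho_{\rm tot}+p_r+2p_t=\rho+3p>0$. Hence the SEC fails exactly where $\varphi'^2>4\pi w$, and so does the null condition. For the solution (\ref{des}) with $c>1$,
\begin{gather}
\varphi'^2-4\pi w=\frac{C}{2R^2}e^{2(c-2)\lambda}f(y),\\
f=(c^2-1)(1-y^2)-3[(c-1)y+y_R](3y_R-y).\nonumber
\end{gather}
The quadratic $f$ has leading coefficient $(c-1)(2-c)$, and $f(1)<0$. For $c\le2$ it is convex. For $c>2$ it is concave, and its slope at $y_R$ is $y_R(8-3c-2c^2)<0$. In both cases the part of $[y_R,1]$ where $f>0$ is empty or is an interval starting at $y_R$. Since $f(y_R)=2[C(c^2+6c-1)-3c]$, the SEC fails inside the star if and only if
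\begin{equation}
C>\frac{3c}{c^2+6c-1},\label{sec}
\end{equation}
and it then fails in an outer layer. For $c\le(3+\sqrt{73})/8$, that is $|D|\lesssim0.72M$, it holds in the whole interior for every $C<4/9$.

\subsection{Causal conditions and response of the matter}

The equilibrium does not fix how $p$ and $\rho_D$ respond to a perturbation. In particular, $p'/\rho'$ need not be the sound speed when different shells obey different relations $p(\rho)$. We therefore allow any adiabatic response in which the state of each fluid element is determined by its baryon density $n_b$ and by $\varphi$. Conservation of energy and baryon number then requires the first law \cite{YD}
\begin{equation}
d\rho=\frac{w}{n_b}\,dn_b-\rho_D\,d\varphi .
\end{equation}
The function $\rho(n_b,\varphi)$ may differ from shell to shell. Let $\Delta$ denote a Lagrangian perturbation and put $\Theta=-\Delta n_b/n_b$. Then
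\begin{subequations}\label{resp}
\begin{align}
\Delta\rho&=-w\Theta-\rho_D\Delta\varphi,\\
\Delta p&=-v^2w\Theta+\sigma\Delta\varphi,\label{respp}\\
\Delta\rho_D&=(\sigma-\rho_D)\Theta+\mu\Delta\varphi .
\end{align}
\end{subequations}
The same $\sigma$ occurs twice because the mixed derivatives of $\rho(n_b,\varphi)$ agree. We let the sound speed $v$ and the coefficients $\sigma,\mu$ be arbitrary smooth even functions on $[0,L]$, subject to the causal condition
\begin{equation}
0<v<1.\label{causal}
\end{equation}

The instability will be governed by the surface value of
\begin{equation}
Q=v^2\rho_D-\sigma .
\end{equation}
To evaluate it for the usual couplings, take
\begin{equation}
\rho=e^{(j-2)k\varphi}\,\mathcal F\!\left(n_be^{-(j-1)k\varphi}\right),
\end{equation}
where $j$ is a constant, while $k$ and $\mathcal F$ are chosen in each shell to fit the equilibrium and the sound speed. This gives
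\begin{equation}
\rho_D=k[\rho+(j-1)p].\label{law}
\end{equation}
Comparison with Eq.~(\ref{resp}) yields $\sigma=\rho_D-kw[1+(j-1)v^2]$, so that at the surface
\begin{equation}
Q=jv^2\rho_D.\label{Qj}
\end{equation}
The case $j=2$ is the model of Ref.~\cite{YD}. It has $\Delta p=v^2\Delta\rho$, so the phantom field does not enter the equation of state. The case $j=4$ preserves the last relation in Eq.~(\ref{des}) during the motion, and $j=-2$ is the trace coupling of scalar-tensor gravity. A conserved dark charge has $\sigma=0$ and obeys Eq.~(\ref{Qj}) with $j=1$. Within the family (\ref{law}), only the coupling $\rho_D\propto\rho-p$ gives $Q=0$ on a charged surface.

\section{Radial Perturbation of Dark Energy Star}
\label{sec:pert}

\subsection{Perturbation equations}

We perturb the solution by
\begin{gather}
N\to N(1+u),\qquad dx\to(1+\eta)dx,\nonumber\\
b\to b(1+\zeta),\qquad \varphi\to\varphi+\psi,
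\end{gather}
and displace the fluid by $\xi$. All perturbations are proportional to $e^{-i\omega t}$. Eulerian perturbations are denoted by $\delta$, so that $\Delta p=\delta p+p'\xi$, and similarly for the other scalars. We define
\begin{gather}
\Omega=\omega/N,\qquad \vartheta=\eta+2\zeta,\nonumber\\
\delta h=\zeta'-h\eta,\qquad \chi=\psi'-\varphi'\eta.
\end{gather}

The usual gauge $\zeta=0$ is singular where $b'=0$, which happens for the solution (\ref{des}) when $R\le M+m$. We use instead the gauge $u'=a\eta$. As derived in Appendix~\ref{app:eq}, the Einstein equations are
\begin{subequations}\label{ein}
\begin{gather}
\delta h=(a-h)\zeta+J,\qquad J=\varphi'\psi+4\pi w\xi,\label{e1}\\
(\Omega^2+b^{-2})\zeta+(a+h)\delta h=4\pi\delta p-\varphi'\chi,\label{e2}\\
\Omega^2\vartheta-a'\eta+2a\,\delta h=4\pi(\delta\rho+3\delta p),\label{e3}
\end{gather}
\end{subequations}
and the matter equations are
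\begin{subequations}\label{mat}
\begin{align}
\delta p'={}&\Omega^2w\xi+\rho_D\chi+\varphi'\delta\rho_D\nonumber\\
&-a(\delta\rho+\delta p)+p'\eta,\\
\psi'={}&\chi+\varphi'\eta,\\
\xi'+2h\xi={}&\Theta-\vartheta,\\
\chi'+(a+2h)\chi={}&-\Omega^2\psi+4\pi\delta\rho_D\nonumber\\
&+\varphi''\eta-2\varphi'\delta h.\label{m4}
\end{align}
\end{subequations}
Equation~(\ref{respp}) gives
\begin{equation}
\Theta=\frac{-\delta p+\sigma\psi+(\sigma\varphi'-p')\xi}{v^2w},\label{Theta}
\end{equation}
and the other two relations (\ref{resp}) then give $\delta\rho$ and $\delta\rho_D$. Inserting Eq.~(\ref{e1}) into Eqs.~(\ref{e2}) and (\ref{e3}), we find
\begin{subequations}\label{alg}
\begin{align}
\zeta&=\frac{4\pi\delta p-\varphi'\chi-(a+h)J}{\Omega^2+a^2+b^{-2}-h^2},\label{algz}\\
\vartheta&=\frac{4\pi(\delta\rho+3\delta p)-2aJ-2(a'+a^2-ah)\zeta}{\Omega^2-a'}.
\end{align}
\end{subequations}
The functions $a$, $a'$ and $b^{-2}-h^2$ are bounded, so for large $|\omega|$ the denominators vanish nowhere. Thus Eqs.~(\ref{mat}) form a closed system for $(\delta p,\psi,\xi,\chi)$. Appendix~\ref{app:eq} shows that each of its solutions satisfies all the linearized field equations. In the exterior the fluid terms are absent and only $(\psi,\chi)$ remain.

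\subsection{Junction and boundary conditions}

Let $-$ and $+$ label the inner and outer sides of the surface, and let $\xi_+$ be its displacement in the exterior coordinates. We require $\Delta p=0$. We also require continuity of the induced metric, of the extrinsic curvature \cite{Israel}, and of $\varphi$ and its normal derivative. The conditions on the acceleration of the surface and on the field say that
\begin{equation}
\Delta a=(a'-\Omega^2)\xi,\qquad \psi+\varphi'\xi,\qquad \chi+\varphi''\xi \label{junc}
\end{equation}
are continuous. The remaining conditions follow from these (Appendix~\ref{app:eq}). Equations~(\ref{bga}) and (\ref{bgf}) give $a'_--a'_+=4\pi\rho$ and $\varphi''_--\varphi''_+=4\pi\rho_D$. Therefore $\xi_+=\xi_-[1+O(\omega^{-2})]$, and
\begin{align}
\psi_+&=\psi_-+O(\omega^{-2})\,\xi_-,\nonumber\\
\chi_+&=\chi_-+\left[4\pi\rho_D+O(\omega^{-2})\right]\xi_-.\label{jump}
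\end{align}

For $\im\omega>0$ and large $|\omega|$, the exterior has a solution that decays exponentially at infinity. By Appendix~\ref{app:ext}, it is selected by the condition $I=0$ at $x=L$, where
\begin{equation}
I=N\chi_+-Z(\omega)\,\omega\psi_+,\qquad Z=i+O(\omega^{-1}),\label{I}
\end{equation}
and $Z$ is analytic.

A \emph{growing mode} is a solution with $\im\omega>0$ that is smooth at the center, obeys the junction conditions, decays exponentially at infinity, and is not pure gauge.

\section{Growing Modes of Dark Energy Star}
\label{sec:modes}

\subsection{Arbitrary compactness}

The sound and light crossing times are
\begin{equation}
\tau_s=\int_0^L\frac{dx}{Nv},\qquad \tau_l=\int_0^L\frac{dx}{N}.
\end{equation}
We put $\alpha=\pi\tau_l/\tau_s$. Causality gives $0<\alpha<\pi$. We also introduce
\begin{equation}
s_1=-\frac{Q}{1-v^2},\qquad s_2=\frac{4\pi N^2(\sigma-\rho_D)}{w(1-v^2)}.\label{s12}
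\end{equation}
In the formulas of this subsection, background quantities are evaluated at $x=L$ on the inner side.

Appendix~\ref{app:int} constructs two interior solutions that are smooth at the center. They are analytic in $\omega$ for large $|\omega|$ and real for real $\omega$. The first is a sound wave, with surface values
\begin{align}
\delta p&=\sin\omega\tau_s+O(\omega^{-1}),\nonumber\\
\omega\xi&=\frac{N}{v\rho}\cos\omega\tau_s+O(\omega^{-1}),\nonumber\\
\omega\psi&=\frac{s_2}{\omega}\sin\omega\tau_s+O(\omega^{-2}),\nonumber\\
N\chi&=\frac{s_2}{\omega v}\cos\omega\tau_s+O(\omega^{-2}).\label{sol1}
\end{align}
The second is a phantom wave, with $\omega\xi=O(\omega^{-1})$ and
\begin{align}
\delta p&=\frac{s_1}{\omega}\sin\omega\tau_l+O(\omega^{-2}),\nonumber\\
\omega\psi&=\sin\omega\tau_l+O(\omega^{-1}),\nonumber\\
N\chi&=\cos\omega\tau_l+O(\omega^{-1}).\label{sol2}
\end{align}
The errors are uniform in the strip $|\im\omega|\le1/L$.

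Let $P_1,P_2$ be the surface values of $\Delta p$ for these solutions, and let $I_1,I_2$ be those of $I$. We use Eqs.~(\ref{jump}) and (\ref{I}) and the identity
\begin{equation}
s_2+\frac{4\pi N^2\rho_D}{\rho}=-\frac{4\pi N^2Q}{\rho(1-v^2)}
\end{equation}
to obtain
\begin{subequations}\label{PI}
\begin{align}
P_1&=\sin\omega\tau_s+O(\omega^{-1}),\\
P_2&=-\frac{Q\sin\omega\tau_l}{\omega(1-v^2)}+O(\omega^{-2}),\\
I_1&=-\frac{4\pi N^2Q\cos\omega\tau_s}{\omega v\rho(1-v^2)}\nonumber\\
&\quad-\frac{is_2}{\omega}\sin\omega\tau_s+O(\omega^{-2}),\\
I_2&=e^{-i\omega\tau_l}+O(\omega^{-1}).
\end{align}
\end{subequations}
The first solution minus $I_1/I_2$ times the second has $I=0$. It also has $\Delta p=0$ at the surface when
\begin{equation}
F(\omega)\equiv P_1-P_2I_1/I_2=0.\label{F}
\end{equation}

The $O(\omega^{-1})$ error in $P_1$ is larger than the second term of $F$, but it only shifts the frequency along the real axis. Indeed, $P_1$ is real there, so for each large integer $n$ it has a real zero
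\begin{equation}
\bar\omega_n=n\pi/\tau_s+O(n^{-1}).
\end{equation}
By Cauchy's estimate, $dP_1/d\omega=(-1)^n\tau_s+O(n^{-1})$ within a distance $O(n^{-1})$ of $\bar\omega_n$. Suppose that $Q\ne0$, and define
\begin{equation}
\Gamma=\frac{4N^2\tau_sQ^2}{\pi v\rho(1-v^2)^2},\qquad
d_n=\frac{\Gamma}{n^2}\,e^{in\alpha}\sin n\alpha.\label{Gamma}
\end{equation}
On the half disk $|\omega-\bar\omega_n|\le2\Gamma/n^2$, $\im\omega>0$, we have $\sin\omega\tau_s=O(n^{-1})$. There Eqs.~(\ref{PI}) give
\begin{align}
P_1&=(-1)^n\tau_s(\omega-\bar\omega_n)+O(n^{-3}),\nonumber\\
P_2I_1/I_2&=(-1)^n\tau_sd_n+O(n^{-3}).
\end{align}
Hence there is a constant $K$ such that, for all large $n$,
\begin{equation}
\left|\frac{(-1)^n}{\tau_s}F(\omega)-(\omega-\bar\omega_n-d_n)\right|<\frac{K}{n^3}\label{rouche}
\end{equation}
on the half disk.

If $\im d_n>K/n^3$, the closed disk of radius $K/n^3$ about $\bar\omega_n+d_n$ lies inside the half disk. By Rouch\'e's theorem it contains exactly one zero of $F$. The corresponding solution is not pure gauge. To see this, note that $I_1/I_2=O(n^{-1})$, so the gauge invariant $\Delta p$ in the interior is that of the sound wave to leading order and does not vanish identically.

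Finally, expanding $\sin[(n+1)\alpha-n\alpha]$ gives
\begin{equation}
|\sin n\alpha|+|\sin(n+1)\alpha|\ge\sin\alpha>0.
\end{equation}
Thus $\im d_n>K/n^3$ holds for at least one of any two consecutive large integers. We have proved our main result.

\begin{theorem}\label{t1}
Consider a regular DES with any response (\ref{resp}) such that $0<v<1$ on $[0,L]$ and $Q(L)\ne0$. Then it has infinitely many growing radial modes. More precisely, there are constants $K$ and $n_0$ such that each $n\ge n_0$ with $\Gamma\sin^2n\alpha>K/n$ gives a growing mode with
\begin{gather}
\re\omega_n=\frac{n\pi}{\tau_s}+O(n^{-1}),\nonumber\\
\left|\im\omega_n-\Gamma\,\frac{\sin^2n\alpha}{n^2}\right|<\frac{K}{n^3}.
\end{gather}
Of any two consecutive sufficiently large integers, at least one has this property.
\end{theorem}

\subsection{Consequences for the known solutions}

By Eq.~(\ref{Qj}), Theorem~\ref{t1} applies to the solution (\ref{des}) for every $0<C<4/9$, every $0<|D|<M$, every causal sound speed and every coupling with $j\ne0$. For constant $v$ we have $\alpha=\pi v$ and
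\begin{equation}
\Gamma=\frac{3j^2v^2}{\pi^2(1-v^2)^2}\,\frac{D^2\tau_l}{MR^3}\,(1-2C)^{2c-1}.\label{GDES}
\end{equation}
Here $\tau_l=\int_0^Re^{(1-2c)\lambda}dr/y$ is the interior part of the echo time of Ref.~\cite{SS}. The ultra-compact stars considered there as sources of echoes are therefore unstable. So are the stars that lie below the threshold (\ref{sec}) and satisfy the SEC throughout their interior.

The proof uses Eq.~(\ref{causal}) only through $v>0$, $v\ne1$ and $\sin\alpha\ne0$. One may instead identify $v^2$ with the slope of the profile, as in Ref.~\cite{SS}. Equation~(\ref{des}) gives
\begin{equation}
\frac{p'}{\rho'}=\frac{cy_R/y-(c-1)}{(3-2c)(c-1)}.
\end{equation}
Since $y_R/y>1/3$, this exceeds one everywhere for $1<c\le4/3$. In that range the conclusion also holds for this acausal choice, provided that $\tau_l/\tau_s$ is not an integer.

Next, take as the seed a quark star with $p=(\rho-\rho_0)/3$, $\rho_0>0$, on the branch below the maximum mass. Such a star is radially stable \cite{VC}. Every DES generated from it with $D\ne0$ has $\rho_D(L)\ne0$, so it is radially unstable for all causal $v$ and all $j\ne0$. This disproves the expectation stated in Ref.~\cite{Yaz}.

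The same equation of state can be used directly in the model $\rho_D=k(\rho+p)$ of Ref.~\cite{YD}. For $k\ne0$, every regular star of that model is then unstable, including those below the maximum mass. The turning point argument misses these modes because it assumes that stability is lost through $\omega=0$. The polytropes computed in Ref.~\cite{YD} have zero surface density and are not covered by our theorem.

\subsection{Fundamental mode}

We now show that the instability reaches the lowest mode when the compactness is small. Take the solution (\ref{des}) with the coupling (\ref{law}) and constant $v$. Fix $R$ and $D/M$, and let $\epsilon=M/R\to0$, with $\omega$ in a fixed small neighborhood of $n\pi v/R$.

The background is smooth in $\epsilon$, with $N=1+O(\epsilon)$ and $L=R+O(\epsilon)$. The functions $\rho,\rho_D,\sigma,\mu$ are $O(\epsilon)$ and are constant up to $O(\epsilon^2)$, while $p=O(\epsilon^2)$. Moreover $a$, $a'$, $\varphi'$ and $b^{-2}-h^2$ are $O(\epsilon)$, so Eqs.~(\ref{alg}) are valid without taking $\omega$ large.

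In the unknowns $(\delta p/\epsilon,\psi,\xi,\chi)$, the system has coefficients smooth in $\epsilon$, and $\eta,\zeta=O(\epsilon)$. The fluid unknowns enter the equations for $\psi$ and $\chi$ only with a factor $\epsilon$. The reduction leading to Eq.~(\ref{V}) removes the singularity at the center, so the regular solutions are smooth in $\epsilon$ as well. To leading order in each component they obey
\begin{align}
\left(v^2\nabla^2+\omega^2\right)\delta p&=-\omega^2Q\psi,\nonumber\\
\left(\nabla^2+\omega^2\right)\psi&=\frac{4\pi(\rho_D-\sigma)}{v^2\rho}\,\delta p,
\end{align}
with $\chi=\psi'$ and $\omega^2\rho\xi=\delta p'-\rho_D\chi$. Here $\nabla^2$ is the flat Laplacian. Up to relative corrections $O(\epsilon)$ in each amplitude, two regular solutions are
\begin{align}
\delta p&=\frac{R}{x}\sin\frac{\omega x}{v},&\psi&=\frac{s_2}{\omega^2}\,\delta p,\nonumber\\
\omega\psi&=\frac Rx\sin\omega x,&\delta p&=s_1\psi,
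\end{align}
where $s_1=O(\epsilon)$ and $s_2=O(1)$. To the same accuracy, Eq.~(\ref{junc}) gives $\psi_+=\psi_-$ and $\chi_+=\chi_-+4\pi\rho_D\xi_-$. Appendix~\ref{app:ext} gives $Z=i-1/(\omega R)+O(\epsilon)$.

It follows that $P_1=\sin(\omega R/v)+O(\epsilon)$, which has a real zero $\bar\omega_n=n\pi v/R+O(\epsilon)$. For $\omega-\bar\omega_n=O(\epsilon)$, the leading terms of $P_2$, $I_1$ and $I_2$ in Eqs.~(\ref{PI}) hold with $N=1$, $\tau_l=R$ and $\tau_s=R/v$. Their errors are now $O(\epsilon^2)$, $O(\epsilon)$ and $O(\epsilon)$, respectively. Hence Eq.~(\ref{rouche}) holds with $O(\epsilon^2)$ on its right side, while $\Gamma$ is of order $\epsilon$. Rouch\'e's theorem applies as before and gives the following result.

\begin{theorem}\label{t2}
Fix $R$, $0<|D|/M<1$, $j\ne0$, a constant $v\in(0,1)$, and an integer $n\ge1$ such that $nv$ is not an integer. For sufficiently small $\epsilon=M/R$, the solution (\ref{des}) has a growing mode with $\re\omega_n=n\pi v/R+O(\epsilon)$ and
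\begin{equation}
\im\omega_n=\frac{3j^2v^2\sin^2(n\pi v)}{\pi^2n^2(1-v^2)^2}\,\frac{D^2}{MR^2}+O(\epsilon^2).\label{weak}
\end{equation}
The fundamental mode $n=1$ is always included.
\end{theorem}

Energy balance gives an independent check for a conserved charge, $j=1$. The displacement $\bm\xi=\nabla[\sin(\omega x/v)/x]$ with $\omega=n\pi v/R$ has energy $\pi\rho\omega^4R/v^2$. It emits a wave $\psi=Ae^{i\omega x}/x$ with
\begin{equation}
|A|=\left|\rho_D\!\int\!\bm\xi\cdot\nabla\frac{\sin\omega x}{\omega x}\,d^3x\right|
=\frac{4\pi v|\rho_D\sin\omega R|}{1-v^2}.
\end{equation}
The star gains energy at the mean rate $\omega^2|A|^2/2$. Dividing this rate by twice the energy reproduces Eq.~(\ref{weak}).

For $j=2$ and $v=1/2$, the leading $e$-folding time of the fundamental mode is $3\pi^2MR^2/(16D^2)$. Extrapolated to $M=1.4M_\odot$ and $R=12$ km, it is about $0.4\,(M/D)^2$ ms. This number is only an estimate, since $\epsilon$ is then not very small.

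\section{Conclusions}
\label{sec:conc}

We have shown that a regular DES with causal matter and $Q(L)\ne0$ has infinitely many growing radial modes, and we have found their asymptotic growth rates. This replaces the local tests of Ref.~\cite{SS} by a dynamical instability, valid for every compactness, every nonzero dark charge and every smooth seed with nonzero surface density. Neither a stable seed nor a mass below the turning point ensures stability. For the DES generated from the CDS, we have also obtained the growth rate of the fundamental mode at small compactness and the exact threshold (\ref{sec}) for violation of the SEC.

Our results concern linear perturbations of a perfect fluid. Viscosity is expected to damp the high overtones, so the low modes of Theorem~\ref{t2} should matter most in practice. We have not settled the case $Q(L)=0$ or the case of vanishing surface density. These cases and the nonlinear outcome of the instability remain for future work.

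\appendix

\section{Linearized Field Equations}
\label{app:eq}

Consider the metric
\begin{equation}
ds^2=-N^2dt^2+e^{2\eta}dx^2+b^2(d\theta^2+\sin^2\theta\,d\phi^2),
\end{equation}
where for the moment all functions depend on $t$ and $x$. Put $\mathcal D=e^{-\eta}\partial_x$, $a=\mathcal D\ln N$, $h=\mathcal D\ln b$, and let a dot denote $\partial_t$. We drop terms of second order in the perturbation. The $tx$ and $xx$ Einstein equations, the $tt$ Ricci equation, the Euler equation and the scalar equation are then
\begin{gather}
\dot h=(a-h)\dot b/b+\dot\varphi\,\mathcal D\varphi+4\pi w\dot\xi,\nonumber\\
-\frac{2\ddot b}{N^2b}+2ah+h^2-\frac1{b^2}=8\pi p-(\mathcal D\varphi)^2,\nonumber\\
\mathcal Da+a^2+2ah-\frac{\ddot\eta+2\ddot b/b}{N^2}=4\pi(\rho+3p),\nonumber\\
w\big(a+\ddot\xi/N^2\big)+\mathcal Dp=\rho_D\mathcal D\varphi,\nonumber\\
-\ddot\varphi/N^2+\mathcal D^2\varphi+(a+2h)\mathcal D\varphi=4\pi\rho_D.
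\end{gather}
Our gauge is $\delta a=u'-a\eta=0$. Linearizing in this gauge, and using baryon conservation $\Theta=\xi'+2h\xi+\vartheta$, we obtain Eqs.~(\ref{ein}) and (\ref{mat}).

We next check that the closed system loses no equation. Let $E_{\mu\nu}$ be the linearization of $G_{\mu\nu}-8\pi T^{\rm tot}_{\mu\nu}$, in an orthonormal frame. Regard Eqs.~(\ref{e1}) and (\ref{mat}) as five differential equations for $(\zeta,\delta p,\psi,\xi,\chi)$ on $x>0$, with $\eta$ fixed by Eq.~(\ref{e3}). Their solutions satisfy
\begin{equation}
E_{tx}=0,\qquad E_{tt}+E_{xx}+2E_{\theta\theta}=0.
\end{equation}
They also satisfy $\nabla^\mu E_{\mu\nu}=0$, by the matter equations. The time component of this identity gives $\omega E_{tt}=0$. The radial component then becomes
\begin{equation}
E_{xx}'+(a+3h)E_{xx}=0.
\end{equation}
So if Eq.~(\ref{e2}), which is $E_{xx}=0$, holds at one point, all of $E_{\mu\nu}$ vanishes. Such solutions have arbitrary initial values of $(\delta p,\psi,\xi,\chi)$ and obey the closed system. By uniqueness, they are all of its solutions. The same argument applies in the exterior. For a solution smooth at the center, Eq.~(\ref{e1}) gives $\eta(0)=\zeta(0)$, so there is no conical singularity.

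It remains to check the other junction conditions. The perturbations of the logarithmic radius and of the angular extrinsic curvature of the surface are $\Delta\ln b=\zeta+h\xi$ and $\Delta h=\delta h+h'\xi$. We combine Eqs.~(\ref{e1}) and (\ref{e2}) with Eq.~(\ref{bgh}) and the derivative of Eq.~(\ref{bgc}). On either side this gives
\begin{gather}
\Delta h=(a-h)\Delta\ln b+\varphi'(\psi+\varphi'\xi),\nonumber\\
(\Omega^2+b^{-2})\Delta\ln b+(a+h)\Delta h\qquad\qquad\nonumber\\
\qquad=4\pi\Delta p-h\Delta a-\varphi'(\chi+\varphi''\xi).
\end{gather}
The determinant of this pair is the denominator in Eq.~(\ref{algz}). Hence $\Delta p=0$ and the continuity of the quantities (\ref{junc}) imply the continuity of $\Delta\ln b$ and $\Delta h$. Proper time matches if $u+a\xi$ is continuous. Since the gauge fixes only $u'$, we take $u\to0$ at infinity and use the interior constant to meet this condition.

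\section{Interior Solutions at High Frequency}
\label{app:int}

We adapt the classical asymptotic method for systems with a large parameter \cite{CL}, taking care of the singular point at the center. Put $X=(\delta p,\omega\psi)^T$ and $Y=(\omega\xi,\chi)^T$. Equations~(\ref{mat})--(\ref{alg}) take the form
\begin{equation}
X'=\omega\mathsf AY+\mathsf GX,\qquad
Y'+\frac2xY=-\omega\mathsf BX+\mathsf HY.\label{XY}
\end{equation}
By Eqs.~(\ref{alg}), $\zeta$, $\vartheta$ and $\eta$ are $O(\omega^{-2})$ times $X$ and $Y$. Therefore $\mathsf G$ and $\mathsf H$ are diagonal up to $O(\omega^{-1})$, and
\begin{align}
\mathsf A&=\begin{pmatrix}w/N^2&\rho_D/\omega\\0&1\end{pmatrix}+O(\omega^{-2}),\nonumber\\
\mathsf B&=\begin{pmatrix}\dfrac1{v^2w}&-\dfrac{\sigma}{\omega v^2w}\\[8pt]
\dfrac{4\pi(\sigma-\rho_D)}{\omega v^2w}&\dfrac1{N^2}\end{pmatrix}+O(\omega^{-2}).
\end{align}
All four matrices are analytic in $1/\omega$ near zero and real for real $\omega$.

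They are also smooth at $x=0$, with $\mathsf A,\mathsf B$ even and $\mathsf G,\mathsf H$ odd. To see this, note that $h-1/x$ is smooth and odd, and that the only singular term of $\zeta$ is the one containing $h\xi$. In the equation for $X'$, $\zeta$ is multiplied by $p'$ or $\varphi'$, which are $O(x)$. In the equation for $Y'$, it is multiplied by $a'+a^2-ah$ or $\varphi''+(a-h)\varphi'$, which are $O(x^2)$.

We eliminate $Y$ by
\begin{equation}
Y=\omega^{-1}\mathsf A^{-1}(X'-\mathsf GX)\label{Y}
\end{equation}
and set $V=xX$. The result is
\begin{equation}
V''+\mathsf EV'+(\omega^2\mathsf{AB}+\mathsf U)V=0.\label{V}
\end{equation}
Here, with $\mathsf T=(\mathsf A'+\mathsf{AH})\mathsf A^{-1}$,
\begin{equation}
\mathsf E=-\mathsf G-\mathsf T,\qquad
\mathsf U=\mathsf{TG}-\mathsf G'-\frac{2\mathsf G+\mathsf E}{x}.
\end{equation}
Since $\mathsf G$ and $\mathsf E$ are odd, Eq.~(\ref{V}) has no singular point. Its solutions with $V(0)=0$ are odd, and they give smooth even $X$ and smooth odd $Y$.

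Let $k_1=1/(Nv)$ and $k_2=1/N$. Up to $O(\omega^{-2})$,
\begin{equation}
\mathsf{AB}=\begin{pmatrix}k_1^2&k_1^2Q/\omega\\[2pt]
\dfrac{4\pi(\sigma-\rho_D)}{\omega v^2w}&k_2^2\end{pmatrix}.
\end{equation}
With $s_1(x)$ and $s_2(x)$ from Eq.~(\ref{s12}), the matrix
\begin{equation}
\mathsf S=\begin{pmatrix}1&s_1/\omega\\ s_2/\omega&1\end{pmatrix}
\end{equation}
satisfies $\mathsf S^{-1}\mathsf{ABS}=\diag(k_1^2,k_2^2)+O(\omega^{-2})$. Hence $z=\mathsf S^{-1}V$ obeys
\begin{multline}
z''+\left[\diag(e_1,e_2)+O(\omega^{-1})\right]z'\\
+\left[\omega^2\diag(k_1^2,k_2^2)+O(1)\right]z=0,
\end{multline}
where $e_1,e_2$ are real and independent of $\omega$. The bounds on the coefficients also hold for their $x$ derivatives.

For $q=1,2$, define $t_q=\int_0^xk_q\,dx$ and
\begin{gather}
f_q=\exp\left[-\frac12\int_0^x\left(e_q+\frac{k_q'}{k_q}\right)dx\right],\nonumber\\
\frac{z_q'}{\omega k_q}\pm iz_q=f_q\,e^{\pm i\omega t_q}\,W_q^\pm .
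\end{gather}
The four amplitudes satisfy a linear system $W'=\mathsf MW$. For $|\im\omega|\le1/L$, the entries of $\mathsf M$ are of three kinds.
\begin{itemize}
\item The diagonal entries are $O(\omega^{-1})$.
\item Those linking $W_q^+$ and $W_q^-$ are $O(1)$ amplitudes times $e^{\mp2i\omega t_q}$.
\item Those linking $q=1$ and $q=2$ are $O(\omega^{-1})$ amplitudes times $e^{i\omega(\pm t_1\pm t_2)}$.
\end{itemize}
None of these phases is stationary, because $k_1$ and $k_2$ are positive and distinct.

Define solution $q$ by $W_q^\pm(0)=1$, with the other pair zero at the center. Then $z(0)=0$, and $z$ is analytic in $\omega$ and real for real $\omega$. Gronwall's inequality bounds $W$, and hence $W'$, uniformly. One integration by parts in each oscillatory term gives $W=W(0)+O(\omega^{-1})$.

For the pair that starts at zero, the source from the other pair has amplitude $O(\omega^{-1})$. Its integral is therefore $O(\omega^{-2})$ after integration by parts. A second use of Gronwall's inequality shows that this pair is $O(\omega^{-2})$. Thus solution $q$ has
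\begin{align}
z_q&=f_q\sin\omega t_q+O(\omega^{-1}),\nonumber\\
z_q'/\omega&=k_qf_q\cos\omega t_q+O(\omega^{-1}),
\end{align}
and the other components of $z$ and $z'/\omega$ are $O(\omega^{-2})$. We multiply it by $L/f_q(L)$ and use $X=\mathsf Sz/x$ together with Eq.~(\ref{Y}). Since $t_1(L)=\tau_s$ and $t_2(L)=\tau_l$, this gives Eqs.~(\ref{sol1}) and (\ref{sol2}).

\section{Exterior Solution}
\label{app:ext}

In the exterior, put $dx_*=dx/N$, $\Psi=b\psi$ and $\Pi=N(b\chi+b'\psi)/\omega$. Equations~(\ref{mat}) and (\ref{bgh}) give
\begin{align}
\frac{d\Psi}{dx_*}&=\omega\Pi+Nb\varphi'\eta,\nonumber\\
\frac{d\Pi}{dx_*}&=-\omega\Psi+\frac{N^2b}{\omega}\big[(2ah+\varphi'^2)\psi\nonumber\\
&\qquad\qquad+(\varphi''+h\varphi')\eta-2\varphi'\delta h\big].
\end{align}
By Eqs.~(\ref{e1}) and (\ref{alg}) and property (iii), the terms after the first in each equation form a matrix $\mathsf R=O(|\omega|^{-1}x^{-2})$ acting on $(\Psi,\Pi)^T$. Write $(\Psi,\Pi)^T=e^{i\omega x_*}\Phi$, and consider
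\begin{equation}
\Phi(x_*)=\binom1i-\int_{x_*}^\infty\mathsf K(s-x_*)\,\mathsf R(s)\,\Phi(s)\,ds,
\end{equation}
where
\begin{equation}
\mathsf K(s)=e^{i\omega s}\begin{pmatrix}\cos\omega s&-\sin\omega s\\ \sin\omega s&\cos\omega s\end{pmatrix}.
\end{equation}
The kernel is bounded for $s\ge0$ and $\im\omega\ge0$, and the integral of $\|\mathsf R\|$ is $O(\omega^{-1})$. Iteration therefore converges uniformly to $\Phi=(1,i)^T+O(\omega^{-1})$, which is analytic for $\im\omega>0$. The corresponding field and metric perturbations decay exponentially. At the surface,
\begin{equation}
Z\equiv\frac{N\chi}{\omega\psi}=\frac\Pi\Psi-\frac{Nh}{\omega}=i+O(\omega^{-1}),
\end{equation}
which is Eq.~(\ref{I}). For fixed $\omega$ and $\epsilon\to0$, the integral of $\|\mathsf R\|$ is $O(\epsilon)$, and the same argument gives $Z=i-1/(\omega R)+O(\epsilon)$.

\end{document}
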